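\documentclass[runningheads]{llncs}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\newcommand{\OPT}{\mathrm{OPT}}

\title{An Optimal Randomized Water-Filling Algorithm for Generalized
Reordering Buffer Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Generalized Reordering Buffer Management}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In generalized reordering buffer management, $k$ servers process a stream of
colored items that may wait in a buffer of size $b$, and each move of a server
costs one unit. The problem contains both paging ($b=1$) and reordering buffer
management ($k=1$). Englert, R\"acke and Stotz (FOCS 2019) gave a randomized
online algorithm with competitive ratio $O(\log k\,(\log k+\log\log b))$, while
the lower bound is $\Omega(\log k+\log\log b)$.

We close this gap with an $O(\log k+\log\log b)$-competitive algorithm. The
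served items of a color always form a prefix, which lets us index our
inequalities by prefixes, as Fielbaum, Morales and Verschae do for non-linear covering
problems. Each color moves on a stairway whose steps are amounts of reserved
buffer space. Arriving items push it up and water pushes it down. These moves
are the requests of a paging instance, and we show that the losses due to paging
and to the buffer add up rather than multiply.

We also give an online rounding procedure that loses only a constant factor and
makes a single random choice.
\end{abstract}

\section{Introduction}

Caches and buffers are two basic ways of saving switching costs in online
systems. A cache keeps several kinds of requests cheap to serve, and a buffer
postpones requests until they can be served together. Each device is well
understood in isolation, largely through covering relaxations and primal-dual
algorithms~\cite{BBNpaging,ACER12,AR13}. Their combination is harder, because
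the contents of the cache decide which requests compete for the buffer.

In the classical \emph{reordering buffer management} problem~\cite{RSW}, colored
items pass through a buffer of size $b$ on their way to one server, which pays
for each change of color. We study the version with $k$ servers, called
\emph{generalized reordering buffer management} (GRBM), on a uniform
metric~\cite{CMSS,AEGK,ERS}. In step $t=1,\ldots,n$ the $t$-th item enters the
buffer. The algorithm may then move servers, paying $1$ per move, and an item
leaves the buffer as soon as a server stands on its color. At most $b-1$ items
may remain at the end of a step, and after step $n$ the buffer must be emptied.
This is equivalent to the usual description, in which the first $b$ unprocessed
items are accessible. Servers start on no color; any other convention affects
only the additive constant in the competitive ratio. The input is revealed
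online by an oblivious adversary.

The best known ratio for GRBM is $O(\log k\,(\log k+\log\log b))$, and no
randomized algorithm can do better than $\Omega(\log k+\log\log b)$~\cite{ERS}.
We show that the lower bound is the right answer for all $k$ and $b$. In
asymptotic bounds, $\log k$ and $\log\log b$ are understood to be at least~$1$.
We do not optimize constants, and we do not treat non-uniform metrics.

\medskip
\noindent\emph{Motivation.}
A standard example of a reordering buffer is the paint shop of a car plant,
where cars wait in a small lot and each change of paint requires cleaning. With
several booths, the plant must decide both which paints stay loaded and which
cars wait. A storage system with a cache and a bounded queue of outstanding
requests faces the same two decisions. The randomized ratios of the two problems
taken separately are $\Theta(\log k)$ and $\Theta(\log\log b)$. Our result says
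that facing them together costs no more than their sum, up to a constant factor.

\medskip
\noindent\emph{Related Work.}
For $b=1$ the problem is paging, whose randomized ratio was determined by Fiat
et al.~\cite{FKL}. The case $k=1$ was introduced by R\"acke, Sohler and
Westermann~\cite{RSW}. After improvements in~\cite{EW,AR10}, Adamaszek et
al.~\cite{ACER11} obtained a deterministic ratio of $O(\sqrt{\log b})$ and a
randomized lower bound of $\Omega(\log\log b)$. The same authors gave an
$O(\log\log b)$ bound for the related model of block devices~\cite{ACER12}, and
Avigdor-Elgrabli and Rabani~\cite{AR13} then proved it for reordering buffers.
Color-dependent costs are studied in~\cite{AIMR,IM}.

The problem with several servers is due to Chan et al.~\cite{CMSS}. Azar et
al.~\cite{AEGK} gave an $O(\sqrt b\log k)$-competitive randomized algorithm. The
closest work to ours is that of Englert, R\"acke and Stotz~\cite{ERS}, whose
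bound is optimal for constant $k$ and a factor $\log k$ above the lower bound in
general.

Knapsack-cover inequalities were introduced by Carr et al.~\cite{CFLP}, and have
been applied to caching~\cite{BBNgen} and to buffers~\cite{IM}. Fielbaum,
Morales and Verschae~\cite{FMV} extended them to items made of segments that
must be taken in order. Their inequalities are indexed by the vector of prefixes
already taken. Their algorithm pours water into buckets, at rates that depend on
this vector and on earlier water, until the residual demand is covered. Our
inequalities are indexed in the same way, and our algorithm also fills buckets.

Several other ingredients also come from earlier work. Leaving a $1/\log b$
fraction of the buffer as slack is an idea of~\cite{ACER12}, building
on~\cite{EW}, and the marks of Section~\ref{sec:ineq} are a fractional form of
it. Using a multiplicative rule for colors with few waiting items and a linear
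rule for the others is an idea of~\cite{AR13}. Lemma~\ref{lm:paging} is a
version of finely competitive paging~\cite{BBK,BBNfine}, with the update rule
of~\cite{BBNpaging}. Lemma~\ref{lm:layout} uses the exchange argument
of~\cite{BBNpaging,BBNgen}. We prove everything that the upper bound needs.

\medskip
\noindent\emph{Our Contribution.}
It is tempting to run a buffer algorithm and hand the colors it serves to a
paging algorithm. This raises two questions: (i) how much buffer space should be
set aside for a color that has a server only with some probability? (ii) how can
we avoid paying the paging ratio on top of the buffer ratio?

For (i) we give each color a stairway with $O(\log k+\log\log b)$ steps. A color
on the ground is \emph{cold}. It has so few waiting items that any $k$ cold
colors fit in the slack, so the servers need not care about it. A color above
the ground is \emph{hot} and holds an \emph{allowance} of buffer space, which
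doubles from one step to the next. A color climbs when its waiting items exceed
its allowance. When the buffer is overfull, water flows into one bucket per
color, and a hot color descends when its bucket is full. Only these moves are
passed to the paging algorithm.

For (ii), consider a color that the optimum leaves waiting. It can move on the
stairway only $O(\log k+\log\log b)$ times before the optimum holds far more of
its items than its allowance. From then on it gives us an advantage in buffer
space, and this advantage appears as an extra term in the covering inequality.
The extra term is large enough to absorb any constant-factor loss on hot colors.
We can therefore overestimate the space they occupy by a factor $6$, which is
what makes it possible to round without violating either capacity. To our
knowledge, the allowances, this absorption argument and the resulting rounding
are new.

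\section{A Water-Filling Algorithm for Generalized Reordering Buffers}

Since $b=1$ is paging, we assume $b\ge2$. We use the parameters
\[
\kappa=b-1,\qquad L=\lceil\log_2 b\rceil,\qquad \varepsilon=\frac1L,\qquad
\Delta=\frac{\varepsilon\kappa}{4},\qquad \tau=\frac{\Delta}{k},\qquad
\Lambda=\lceil\log_2(4kL)\rceil,\qquad M=2kL .
\]
There are exactly $L$ powers of two in $[1,\kappa]$. Moreover
$2^\Lambda\tau\ge\kappa$, and $\Lambda\ge\max\{2,\ln(k+1),\ln(1+2L)\}$. Note
that $\Lambda=O(\log k+\log\log b)$.

\subsection{Covering Inequalities for Prefixes of Colors}\label{sec:ineq}

Let $C$ be the set of colors in the input, and let $N_c(t)$ be the number of
items of color $c$ among the first $t$. Fix an optimal solution, of cost $\OPT$.
It visits every color, so $|C|\le\OPT$. At the end of step $t$, let $C^*(t)$ be
the set of colors on which it has a server, and let $o_c(t)$ be the number of
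items of color $c$ in its buffer. Then $|C^*(t)|\le k$,
$\sum_c o_c(t)\le\kappa$, and $o_c(t)=0$ for $c\in C^*(t)$.

A \emph{gap} of color $c$ is a maximal interval of steps in which
$c\notin C^*(t)$ and the length $q=N_c(t)-o_c(t)$ of the served prefix is
constant. We call $q$ the \emph{base} of the gap. A gap begins either in step $1$
or in a step in which a server of the optimum leaves $c$. Hence there are at
most $|C|+\OPT\le2\,\OPT$ gaps in total.

For each gap, with color $c$ and base $q$, we create a \emph{mark} $(c,q)$ of
weight $1$. For each power of two $v\in[1,\kappa]$ we also create a mark
$(c,q+v)$ of weight $\varepsilon$. Let $\mathcal M$ be the multiset of all marks
and let $x_m$ be the weight of mark $m$. Each gap contributes weight $2$, so
\begin{equation}\label{eq:weight}
\sum_{m\in\mathcal M}x_m\le 4\,\OPT .
\end{equation}

As in~\cite{FMV}, our inequalities are indexed by a vector of prefixes. Consider
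a step $t$, a set $Q\subseteq C$, and integers $0\le A_c\le N_c(t)$. Write
$P_c=N_c(t)-A_c$. The \emph{height} of a mark is
\[
h(c,q)=\begin{cases}q-A_c&\text{if } c\in Q\text{ and }A_c<q\le N_c(t),\\
0&\text{otherwise.}\end{cases}
\]
The marks cover the residual demand $\sum_{c\in Q}P_c-\kappa$ with two terms to
spare.

\begin{lemma}\label{lm:cover}
Suppose that $P_c\le\tau$ for all $c\in Q$, and let
$X=\sum_{c\notin Q}o_c(t)$. Then
\[
\sum_{m\in\mathcal M}x_m\,h(m)\ \ge\ \sum_{c\in Q}P_c-\kappa+\Delta+\frac X2 .
\]
\end{lemma}

\begin{proof}
Write $o_c=o_c(t)$, $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. Let
$G=Q\setminus C^*(t)$, take $c\in G$, and put $d=P_c-o_c$. Step $t$ lies in a gap
of $c$ with base $q=N_c(t)-o_c$. Since $q-A_c=d$, we have $h(c,q)=d^+$.

If $o_c\ge1$, let $v$ be the largest power of two not exceeding $o_c$. Then
$v\le\kappa$ and $q+v\le N_c(t)$, so $h(c,q+v)\ge d+v\ge o_c/2-d^-$. If $o_c=0$,
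then $o_c/2-d^-\le0$. In both cases the marks of this gap contribute at least
\[
d^++\varepsilon\,(o_c/2-d^-)\ \ge\ d+\varepsilon o_c/2\ =\ P_c-(1-\varepsilon/2)\,o_c .
\]
We sum over $c\in G$. As $|Q\setminus G|\le k$ and $k\tau=\Delta$, we have
$\sum_{c\in G}P_c\ge\sum_{c\in Q}P_c-\Delta$. Also
$\sum_{c\in G}o_c\le\kappa-X$. The total is thus at least
\[
\sum_{c\in Q}P_c-\Delta-(1-\varepsilon/2)(\kappa-X),
\]
and the claim follows from $\varepsilon\kappa/2=2\Delta$ and
$\varepsilon\le1$.\qed
\end{proof}

\subsection{An $O(\log k+\log\log b)$-competitive Algorithm}

We first describe a deterministic process that only does bookkeeping.
Section~\ref{sec:round} turns it into moves of the servers.

\medskip
\noindent\textbf{Algorithm description.}
Each color $c$ has the following data.
\begin{itemize}
\item A prefix length $A_c$, initially $0$. We write $P_c=N_c(t)-A_c$.
\item A \emph{level} $j_c\in\{0,\ldots,\Lambda\}$, initially $0$. The color is
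\emph{cold} if $j_c=0$ and \emph{hot} otherwise. Its \emph{allowance} is
$a_c=2^{j_c}\tau$ if it is hot, and $a_c=0$ if it is cold.
\item A bucket of capacity $1$, initially empty.
\item A set of \emph{tokens}, initially empty. Each token has a size, and
$\Phi_c$ denotes the total size of the tokens of $c$ divided by $M$.
\item A number $u_c\in(0,1]$, initially $1$. It is the fraction to which $c$
lacks a server.
\end{itemize}
To \emph{reset} $c$ means to set $A_c\leftarrow N_c(t)$, empty its bucket and
destroy its tokens. We define
\[
Y=6\sum_c u_ca_c,\qquad D=\sum_{c\text{ cold}}P_c+Y-\kappa,\qquad
R=D+\Delta,\qquad \Phi=\sum_c\Phi_c .
\]
Thus $Y$ is the space reserved for hot colors and $D$ is the residual demand.
Each token stands for a $1/M$ fraction of a visit to its color, so $\Phi$ is the
space that the tokens free fractionally.

Algorithm~\ref{alg:main} pours water, measured by a clock $\mu$, until the
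residual demand vanishes or the tokens cover it with room to spare. Levels are
changed by Algorithm~\ref{alg:shift}, which also keeps $\sum_c(1-u_c)\le k$.
Events that occur at the same value of $\mu$ are all processed, one after
another.

\begin{algorithm}[ht]
\caption{Water-Filling Algorithm for GRBM, step $t$.}\label{alg:main}
\begin{algorithmic}[1]
\State Let $c$ be the color of item $t$.
\If{$P_c>2^{j_c}\tau$}
  \State $\mathrm{Shift}(c,\min\{j_c+1,\Lambda\})$ \Comment{an \emph{ascent}}
\EndIf
\While{$D>0$ and $\Phi<4R$}
  \State Increase $\mu$ until the next event. The bucket of each color $c$
  fills at rate
  \Statex \hspace{3em} $\Phi_c+\varepsilon P_c$ if $c$ is cold, and at rate
  $a_c$ if $c$ is hot.
  \If{the bucket of a cold color $c$ reaches $i/M$ for some
  $i\in\{1,\ldots,M-1\}$}
    \State Create a token of color $c$ and size $P_c$.
  \ElsIf{the bucket of a cold color $c$ becomes full}
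    \State Reset $c$.
  \ElsIf{the bucket of a hot color $c$ becomes full}
    \State $\mathrm{Shift}(c,j_c-1)$ \Comment{a \emph{descent}}
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\mathrm{Shift}(c,j)$: Moving a Color on its Stairway.}\label{alg:shift}
\begin{algorithmic}[1]
\State Reset $c$, and set $j_c\leftarrow j$ and $u_c\leftarrow u_c/2$.
\While{$\sum_p(1-u_p)>k$}
  \State Increase every $u_p<1$ continuously, at rate $u_p+1/k$.
  \Comment{$\mu$ does not change}
\EndWhile
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Analysis.}
Once a possible ascent has been processed, every color satisfies
$P_c\le2^{j_c}\tau$. A cold color with $P_c=0$ has no tokens and receives no
water. Hence every token has size in $[1,\tau]$. The main loop terminates.
Indeed, some bucket fills at a positive rate while $D>0$, and within one step
each color has at most $\Lambda$ descents and at most $M$ other events. In
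particular, all integrals below are finite. They range over the whole execution.

Let $W$ be the total amount of water poured into buckets of cold colors. Let $U$
be the sum, over all calls $\mathrm{Shift}(c,\cdot)$, of the value of $u_c$ just
before the call. The result rests on two lemmas.

\begin{lemma}\label{lm:main}
It holds that $W+U=O(\Lambda)\cdot\OPT$.
\end{lemma}

\begin{lemma}\label{lm:round}
There is a randomized online algorithm for GRBM whose expected cost is at most
$14W+27U+7|C|$.
\end{lemma}

\begin{theorem}
There is an $O(\log k+\log\log b)$-competitive randomized online algorithm for
GRBM on uniform metrics. This ratio is optimal up to a constant factor.
\end{theorem}

\begin{proof}
By the two lemmas and $|C|\le\OPT$, the expected cost is $O(\Lambda)\cdot\OPT$.
Optimality is the $\Omega(\log k+\log\log b)$ lower bound for randomized
algorithms on uniform metrics~\cite{ERS}.\qed
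\end{proof}

We prove Lemma~\ref{lm:main} here and Lemma~\ref{lm:round} in
Section~\ref{sec:round}. Every moment of step $t$ is compared with the state of
the optimum at the end of step $t$. Heights of marks refer to the current vector
$A$ and to the set $Q$ of cold colors, so that $X=\sum_{c\text{ hot}}o_c(t)$. We
need three estimates. The first one concerns cold colors.

\begin{lemma}\label{lm:mark}
Every mark $(c,q)$ satisfies $\int h(c,q)\,d\mu\le\Lambda$.
\end{lemma}

\begin{proof}
The height can be positive only between the arrival of the $q$-th item of color
$c$ and the next reset of $c$. During this period $A_c$ and $j_c$ do not change,
so the height is a constant $h$. Assume $h>0$. Then $c$ is cold and $P_c\ge h$
throughout the period.

Let $z\le1$ be the amount of water that the bucket has received since the period
began. At least $Mz-1$ tokens have been created in that time. They all still
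exist, and each has size at least $h$. Since $1/M\le\varepsilon/2$,
\[
\frac{dz}{d\mu}=\Phi_c+\varepsilon P_c\ \ge\ h\,(z-1/M)+\varepsilon h\ \ge\
h\,(z+\varepsilon/2).
\]
Hence $\int h\,d\mu\le\int_0^1\frac{dz}{z+\varepsilon/2}=\ln(1+2L)\le\Lambda$.\qed
\end{proof}

Let $S$ be the number of shifts that are applied, in some step $t$, to a color
outside $C^*(t)$. The second estimate says that paging loses only a constant
factor on these shifts.

\begin{lemma}\label{lm:paging}
It holds that $U\le6S+7\Lambda\,\OPT$ and $\int Y\,d\mu\le6\,(U+\OPT)$.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Psi=\sum_{c\notin C^*(t)}\ln\frac{1+1/k}{u_c+1/k}\ \ge\ 0,
\]
which is initially $0$. When a color leaves $C^*$, the potential grows by at most
$\ln(k+1)\le\Lambda$, and this happens at most $\OPT$ times. When a color enters
$C^*$, the potential does not grow. Halving $u_c$ adds at most $\ln2<1$ if
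$c\notin C^*(t)$, and nothing otherwise. So the total growth of $\Psi$ is at most
$S+\Lambda\,\OPT$.

In the loop of Algorithm~\ref{alg:shift}, let $r$ be the number of colors with
$u_p<1$. The loop condition gives $r\ge k+1$ and
$\sum_{p:\,u_p<1}u_p<r-k$. Therefore $\sum_pu_p$ grows at rate at most
$r-k+r/k\le3(r-k)$. At least $r-k$ of these colors lie outside $C^*(t)$, so
$\Psi$ falls at rate at least $r-k$. It follows that the total increase of the
numbers $u_p$ is at most $3(S+\Lambda\,\OPT)$. Their total decrease is $U/2$, and
it exceeds the total increase by at most $|C|\le\OPT$. As $\Lambda\ge2$, the
first bound follows.

For the second bound, note that between two consecutive shifts of $c$ the level
$j_c$ is constant and $u_c$ does not decrease. If $c$ is hot in this interval,
its bucket receives $\int a_c\,d\mu\le1$ units of water. So
$\int u_ca_c\,d\mu$ over the interval is at most the value of $u_c$ just before
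the later shift. The integral is $0$ before the first shift of $c$ and at most
$1$ after the last one. Summing gives $\int Y\,d\mu\le6(U+|C|)$.\qed
\end{proof}

The third estimate bounds $S$ by an arbitrarily small multiple of
$\int X\,d\mu$, plus $O(\Lambda)$ per gap.

\begin{lemma}\label{lm:stairs}
For every integer $\rho\ge1$,
\[
S\ \le\ (8\rho+4)\,\Lambda\,\OPT+\frac2\rho\int X\,d\mu .
\]
\end{lemma}

\begin{proof}
Fix a gap of a color $c$. Let $I$ be the integral of $o_c(t)\,d\mu$ over the
moments of the gap at which $c$ is hot. The optimum serves no item of color $c$
that arrives after the first step of the gap and within the gap.

The \emph{period} of a descent is the time since the previous reset of $c$.
Periods of different descents are disjoint. During the period of a descent from
level $j$, the color stays at level $j$ and $\mu$ grows by exactly
$1/(2^j\tau)$.

Fix $j\ge1$ and list the descents from level $j$ that occur in the gap. Between
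two consecutive ones there is an ascent from level $j-1$. At that ascent
$P_c>2^{j-1}\tau$, and all the items counted by $P_c$ arrived after the earlier
of the two descents. Consequently, for $i\ge2$, the period of the $i$-th descent
lies within the gap, and throughout it
\[
o_c(t)\ \ge\ (i-1)\,2^{j-1}\tau .
\]
If $i>2\rho$, this period contributes at least $\rho$ to $I$. Summing over the
levels, the gap contains at most $2\rho\Lambda+I/\rho$ descents.

The number of ascents that raise the level exceeds the number of descents by at
most $\Lambda$. The other ascents take place at level $\Lambda$. There is at most
one of them in the gap, since more than $2^\Lambda\tau\ge\kappa$ items of color
$c$ arrive between any two. Altogether the gap contains at most
\[
2\,(2\rho\Lambda+I/\rho)+\Lambda+1\ \le\ (4\rho+2)\,\Lambda+2I/\rho
\]
shifts of $c$. Every shift counted by $S$ lies in a gap of its color. There are
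at most $2\,\OPT$ gaps, and their values $I$ add up to $\int X\,d\mu$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lm:main}]
While water flows, all cold colors satisfy $P_c\le\tau$. By Lemma~\ref{lm:cover}
and the definition of $R$,
\[
R+\frac X2\ \le\ Y+\sum_{m\in\mathcal M}x_m\,h(m).
\]
Integrating, and using Lemma~\ref{lm:mark} and~\eqref{eq:weight}, we get
\begin{equation}\label{eq:key}
\int R\,d\mu+\frac12\int X\,d\mu\ \le\ \int Y\,d\mu+4\Lambda\,\OPT .
\end{equation}
Lemma~\ref{lm:paging}, and Lemma~\ref{lm:stairs} with $\rho=288$, give
\[
\int Y\,d\mu\ \le\ 36S+O(\Lambda)\,\OPT\ \le\
\frac14\int X\,d\mu+O(\Lambda)\,\OPT .
\]
We substitute this into~\eqref{eq:key}. Since $R>0$ and $X\ge0$ while water
flows, both $\int R\,d\mu$ and $\int X\,d\mu$ are $O(\Lambda)\,\OPT$. By
Lemmas~\ref{lm:stairs} and~\ref{lm:paging}, so are $S$ and $U$.

Finally, while water flows we have $D>0$ and $\Phi<4R$. The cold buckets then
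fill at a total rate of
\[
\Phi+\varepsilon\sum_{c\text{ cold}}P_c\ \le\ 4R+\varepsilon(D+\kappa)\ \le\
4R+D+4\Delta\ \le\ 8R .
\]
Thus $W\le8\int R\,d\mu=O(\Lambda)\,\OPT$.\qed
\end{proof}

\noindent\textbf{Remark:}
Each of Lemmas~\ref{lm:mark}, \ref{lm:paging} and~\ref{lm:stairs} loses a factor
$\Lambda$, but only against $\OPT$ itself. Wherever one of our own quantities is
bounded by another, the loss is a constant. This is why the ratio is a sum. The
term $X/2$ of Lemma~\ref{lm:cover} is what closes the chain of bounds from $Y$
through $U$ and $S$ back to $X$.

\section{A Rounding Procedure}\label{sec:round}

We now prove Lemma~\ref{lm:round}. We maintain $M$ deterministic solutions,
called \emph{columns}, each of them feasible, and we follow one chosen at
random. The columns are built with the following tool.

\begin{lemma}\label{lm:layout}
Suppose that objects, each with a color and a class, are inserted and deleted
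online, and that at most $M$ objects with the same color and class are present
at any time. One can deterministically maintain a \emph{layout}, that is, an
assignment of the objects to $M$ columns, such that:
\begin{enumerate}
\item[(i)] no column has two objects with the same color and class;
\item[(ii)] for each class, the numbers of its objects in any two columns differ
by at most one;
\item[(iii)] the total numbers of objects in any two columns differ by at most
one.
\end{enumerate}
Each insertion or deletion is followed by at most two moves of an object from
one column to another.
\end{lemma}

\begin{proof}
A new object is put into any column where (i) is preserved. After an insertion
or deletion, (ii) can fail only for the class of the object. If it fails, the
affected column differs by exactly two from some other column in this class. The
fuller of the two contains a color of this class that the other lacks, and we
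move that object. This restores (ii) and preserves~(i).

So far, the net effect on the totals is a change by one in a single column. If
(iii) fails, this column differs by exactly two from some other column, and
moving one object from the fuller to the emptier restores (iii). Some class has
more objects in the fuller column, and by (ii) exactly one more. We move an
object of this class whose color is missing from the class in the emptier
column. This preserves (i) and~(ii).\qed
\end{proof}

\noindent\textbf{Algorithm description.}
We run Algorithm~\ref{alg:main} and keep two layouts. They are updated after each
token creation, each reset of a full cold bucket, and each completed shift.

The first layout contains the tokens. The class of a token is the largest power
of two not exceeding its size. Each color has fewer than $M$ tokens, so
Lemma~\ref{lm:layout} applies.

The second layout decides which colors go without a server. Call $c$ \emph{near}
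if $u_c<1/3$. A near color has $\lfloor3Mu_c\rfloor<M$ \emph{holes}, each with
size and class equal to $a_c$. Other colors have no holes. After a shift of $c$
we destroy all holes of $c$ and create its new ones. Every other color gains
holes as needed, or loses all of them if it has ceased to be near.

We order the holes by size, breaking ties by creation time. The $M$ largest
holes, or all of them if there are fewer, are \emph{spare}. Only the holes that
are not spare are put into the layout. Creating or destroying one hole therefore
causes at most one insertion or deletion in the layout.

For a column $\theta$, let $K_\theta$ be the set of near colors that have no hole
in column $\theta$. At the start we draw $\theta$ uniformly from
$\{1,\ldots,M\}$. This is the only random choice, and neither
Algorithm~\ref{alg:main} nor the layouts depend on it. To \emph{flush} a color
means to move a server there and back, unless a server is already there. The
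servers act as follows.
\begin{enumerate}
\item Whenever a color is reset, we flush it before updating the layouts.
\item Whenever a token is put into or moved to column $\theta$, we flush its
color.
\item After each update of the layouts, we place a server on every color of
$K_\theta$.
\item When the input ends, we visit every color that is still in the buffer.
\end{enumerate}

\noindent\textbf{Analysis.}
Let $H_c$ be the size of the largest token of $c$ in column $\theta$, or $0$ if
there is none. The next lemma holds for every value of $\theta$.

\begin{lemma}\label{lm:column}
After each update of the layouts:
\[
\text{(a) } |K_\theta|\le k,\qquad
\text{(b) } \sum_{c\notin K_\theta}a_c\le Y,\qquad
\text{(c) } \sum_cH_c\ge\Phi/4-\tau .
\]
\end{lemma}

Part (a) shows that rule 3 can be carried out. We first derive
Lemma~\ref{lm:round} from Lemma~\ref{lm:column}.

\begin{proof}[Lemma~\ref{lm:round}]
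We start with feasibility. Consider the end of a step. By rule 1, the buffer
holds at most $P_c$ items of each color $c$. For a hot color this is at most
$a_c$, and there are no items at all if $c\in K_\theta$. By (b), the hot colors
occupy at most $Y$ places.

Now let $c$ be cold and consider one of its tokens in column $\theta$. The size
of the token is the value of $P_c$ at its creation, and $c$ has not been reset
since. By rule 2, $c$ was flushed at or after the creation. Hence the buffer
holds at most $P_c-H_c$ items of color $c$. In total it holds at most
\[
Y+\sum_{c\text{ cold}}P_c-\sum_cH_c\ =\ \kappa+D-\sum_cH_c
\]
items. If $D\le0$, this is at most $\kappa$. Otherwise the main loop stopped
because $\Phi\ge4R$, and (c) gives $\sum_cH_c\ge D+\Delta-\tau\ge D$. So the
solution is feasible.

We turn to the cost. A flush costs at most $2$.

\emph{Rule 1.} A cold bucket becomes full at most $W$ times, for a cost of at
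most $2W$. A reset inside a shift of $c$ costs something only if
$c\notin K_\theta$. This has probability at most $3u_c$, with $u_c$ taken just
before the shift, because either $u_c\ge1/3$ or $c$ has at most $3Mu_c$ holes.
These resets cost at most $6U$ in expectation.

\emph{Rule 2.} At most $MW$ tokens are created. Each is inserted once and deleted
at most once. Each such operation puts a token into a column at most three times,
and each time the column is $\theta$ with probability $1/M$. The expected cost is
at most $12W$.

\emph{Rule 3.} We pay at most $1$ whenever a color enters $K_\theta$. For this,
either the color becomes near or one of its holes leaves column $\theta$. The
first happens only in a shift of that color that starts with $u_c\ge1/3$, and so
at most $3U$ times.

For the second, we count holes. Between consecutive shifts of $c$, the number
$u_c$ does not decrease. So $c$ only gains holes, until it possibly ceases to be
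near. At most $3Mu_c$ holes of $c$ are created in this interval, with $u_c$ taken
just before the later shift. None are created before the first shift of $c$, and
fewer than $M$ after the last one. Thus at most $3MU+M|C|$ holes are ever
created. Each causes at most two operations in the layout, and each operation
takes a hole out of a column at most three times. The expected number of holes
leaving column $\theta$ is therefore at most $18U+6|C|$.

\emph{Rule 4} costs at most $|C|$. The sum of all terms is
$14W+27U+7|C|$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lm:column}]
(a) Suppose that there are $k+g$ near colors with $g\ge1$, as otherwise there is
nothing to prove. From $\sum_c(1-u_c)\le k$ we get
$\sum_{c\text{ near}}u_c\ge g$, and also $k+g<3k/2\le M$. The number of holes is
thus at least $3Mg-(k+g)\ge M(g+1)$, and at least $Mg$ of them are not spare. By
(iii), column $\theta$ contains at least $g$ holes. All holes of a color have the
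same class, so by (i) these holes have different colors. Hence $|K_\theta|\le k$.

(b) A color that is not near satisfies $a_c\le3u_ca_c$. It remains to show that
the holes in column $\theta$ have total size at most
$6\sum_{c\text{ near}}u_ca_c$. We may assume that the layout is not empty. Let
$a^*$ be the largest size in it, and let $n_a$ be the number of its holes of size
$a$. Positive sizes are $\tau$ times a power of two, so the distinct sizes in the
layout add up to at most $2a^*$. By (ii), the total size in column $\theta$ is at
most
\[
\sum_{a:\,n_a>0}a\left(\frac{n_a}{M}+1\right)\ \le\
\frac1M\sum_a a\,n_a+2a^* .
\]
There are $M$ spare holes, each of size at least $a^*$. So the right-hand side is
at most $2/M$ times the total size of all holes, spare or not. This is at most
$6\sum_{c\text{ near}}u_ca_c$.

(c) Let $n_v$ be the number of tokens of class $v$, where $v$ ranges over the
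powers of two in $[1,\tau]$. The size of a token is less than twice its class, so
$\sum_v v\,n_v/M\ge\Phi/2$. By (ii), the classes of the tokens in column $\theta$
add up to at least
\[
\sum_v v\left(\frac{n_v}{M}-1\right)\ \ge\ \frac\Phi2-2\tau .
\]
By (i), the tokens of a color $c$ in this column have distinct classes. These are
powers of two not exceeding $H_c$, so they add up to at most $2H_c$. Summing over
$c$ proves the claim.\qed
\end{proof}

\end{document}
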